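\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{table}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dY}[2]{\left\| #1 - #2 \right\|}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\ANN}{\textsf{ANN}}
\newcommand{\NN}{\textsf{NN}}

\title{Walking to the Closest Point, One Record at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Let $P$ be a set of $n$ points in $\R^d$ with spread $\Psi$, and let $\eps \in (0,1)$. Har-Peled, Raichel and Robson constructed a directed graph on $P$, with $O(n/\eps^d)$ edges, in which a greedy walk finds a $(1+\eps)$-approximate nearest neighbor of any query in $O(\eps^{-d}\log\Psi)$ time. We give a short proof of their theorem. A single invariant yields both correctness and the query time: until the walk finds an answer, its current vertex is closer to the query than all earlier points of the greedy permutation. The proof also shows that the early stopping rule, which was added to obtain this query time, can be dropped.
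\end{abstract}

\section{Introduction}

In \emph{approximate nearest neighbor} (\ANN) search, one preprocesses a set $P$ of $n$ points in $\R^d$, so as to quickly find, for a query $q$, a point of $P$ whose distance to $q$ is at most $1+\eps$ times the minimum. A popular approach is to store only a directed graph on $P$, and to answer a query by walking along edges that lead closer to $q$.

\paragraph{\NN{} graphs.}
Early guarantees for such walks are due to Arya and Mount \cite{AM93} and Clarkson \cite{Cla94}. Indyk and Xu \cite{IX23} later analyzed a variant of the \textsf{DiskANN} heuristic. The sizes of these graphs carry a factor of $\log n$ or $\log \Psi$, where $\Psi$ is the spread of $P$, see Table~\ref{tbl:results}. Lu and Tao \cite{LT25} showed that in doubling metrics the factor $\log\Psi$ is unavoidable if the walk must succeed from every start vertex. In Euclidean space they obtained linear size, with a query time polylogarithmic in $n$ and $\Psi$.

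\paragraph{Greedy permutation.}
Har-Peled, Raichel and Robson \cite{HRR25} order $P$ by the greedy permutation, connect each point from $O(1/\eps^d)$ of its predecessors, and always start the walk at the first point. Their main theorem is that queries take $O(\eps^{-d}\log\Psi)$ time on this graph of linear size. Giliberti, Har-Peled, Sauer and Vakilian \cite{GHSV26} build on it to remove the spread from the query time, using an additional data structure.

\paragraph{The original proof.}
The simplest proof of this theorem that we are aware of is the one in \cite[Section~4]{HRR25}. It has three stages. The first establishes correctness by aiming at the earliest point in a small ball around the nearest neighbor. This point need not be the next vertex of the walk, so a separate argument has to rule out that the walk skipped it. The resulting query time is $O(\eps^{-d-1}\log^2\Psi)$. The second stage rebuilds the graph with $\eps/4$, adds an early stopping rule, and justifies the rule by applying the first stage to a prefix of the permutation. The third stage bounds the running time of the modified walk, counting successful and unsuccessful edge inspections separately.

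\begin{table}[t]
    \centering
    \renewcommand{\arraystretch}{1.25}
    \begin{tabular}{|c|c|l|l|}
      \hline
      Space & Query time & Ref & Remark\\
      \hline\hline
      $O(\eps^{1-d}\, n\log n)$ & $O(\eps^{1-d}\log^3 n)$ & \cite{AM93} & Euclidean only.\\
      \hline
      $O(\eps^{(1-d)/2}\, n\log \Psi)$ & $O(\eps^{(1-d)/2}\log\Psi\log n)$ & \cite{Cla94} & Euclidean only.\\
      \hline
      $O(\eps^{-d}\, n\log \Psi)$ & $O(\eps^{-d}\log^2\Psi)$ & \cite{IX23} & \textsf{DiskANN} variant.\\
      \hline\hline
      $O(\eps^{-d}\, n)$ & $O(\eps^{-d-1}\log^2\Psi)$ & \cite{HRR25} & Plain walk.\\
      \hline
      $O(\eps^{-d}\, n)$ & $O(\eps^{-d}\log\Psi)$ & \cite{HRR25} & With early stopping.\\
      \hline\hline
      $O(\eps^{-d}\, n)$ & $O(\eps^{-d}\log\Psi)$ & Theorem~\ref{thm:main} & Plain walk.\\
      \hline
    \end{tabular}
    \caption{Some bounds for $(1+\eps)$-\ANN{} search by a walk in a graph. The first three rows follow the summary in \cite{HRR25}. The fourth and the last row concern the same graph and the same walk.}
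    \label{tbl:results}
\end{table}

\subsection*{Our results}

We prove the theorem of \cite{HRR25} for their graph and their plain walk, with the same constants, using only the triangle inequality and a volume bound. The simplification comes from two ideas.

\begin{enumerate}
    \item[(I)] \textsf{The next vertex can be named.}
    Until it finds an answer, the walk moves to the first point of the \emph{entire} permutation that is significantly closer to $q$. Thus it visits only \emph{records}, that is, points that are closer to $q$ than all their predecessors. The question of skipped points does not arise.

    \item[(II)] \textsf{The query is one more vertex.}
    Up to a constant in the definition of the edges, the points inspected on the way to an answer would all be out-neighbors of $q$, if $q$ were a vertex. After that, the walk makes at most three more moves. So the whole query costs as much as five adjacency lists, and no stopping rule is needed.
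\end{enumerate}

Several ingredients are borrowed. Besides the graph and the walk, we take from \cite{HRR25} the observations that a point preceded by a large empty ball has a large insertion radius, and that the walk only scans forward. Counting points near the query one scale at a time is standard, and appears both there and in \cite{KL04}. The idea of following the nearest neighbor of $q$ through the prefixes of an ordering is also old. For random orderings it was used by Guibas, Knuth and Sharir \cite{GKS92} and by Clarkson \cite{Cla99}.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} describes the graph and the walk, and Section~\ref{sec:analysis} contains the proof.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $P$ is a set of $n \geq 2$ points in $\R^d$, and $\eps\in(0,1)$. We write $\ball(x,R)$ for the closed ball of radius $R$ around $x$, and $\dist(x,X) = \min_{p \in X}\dY{x}{p}$. The dimension $d$ is a constant, so computing a distance takes constant time. Inside $O(\cdot)$, logarithms are taken to be at least one.

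\begin{definition}
    The \emph{spread} $\Psi$ of $P$ is the largest distance between two distinct points of $P$, divided by the smallest. A point $p \in P$ is a \emph{$(1+\eps)$-\ANN} of $q \in \R^d$ if $\dY{q}{p} \leq (1+\eps)\dist(q,P)$.
\end{definition}

\begin{observation}
    \label{obs:volume}
    If the points of a set $X \subseteq \ball(x,R)$ are at pairwise distance at least $\rho>0$, then $|X| \leq (1+2R/\rho)^d$.
\end{observation}

Indeed, the open balls of radius $\rho/2$ around these points are disjoint, and they lie in $\ball(x,R+\rho/2)$. Now compare volumes.

\section{A \NN{} walk via records}
\label{sec:main}

\subsection{Background: Greedy permutation}

The \emph{greedy permutation} $p_1,\ldots,p_n$ of $P$ \cite{Gon85} starts with an arbitrary point. For $i \geq 2$, the point $p_i$ is a point of $P$ farthest from $P_{i-1}=\{p_1,\ldots,p_{i-1}\}$, and its \emph{radius}\footnote{This quantity is denoted by $r_{i-1}$ in \cite{HRR25}.} is $r_i = \dist(p_i,P_{i-1})$. The following properties are immediate.
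\begin{enumerate}
    \item[(A)] For all $p \in P$, we have $\dist(p,P_{i-1}) \leq r_i$, by the choice of $p_i$.
    \item[(B)] We have $r_2 \geq r_3 \geq \cdots \geq r_n$, as distances to a growing set do not increase.
    \item[(C)] The points of $P_i$ are at pairwise distance at least $r_i$, as $\dY{p_j}{p_k} \geq r_k \geq r_i$ for $j<k\leq i$.
\end{enumerate}

\subsection{The graph construction}
\label{sec:graph}

Following \cite{HRR25}, let $G$ be the directed acyclic graph on $P$ with the edges
\[
    p_j \to p_i
    \qquad\text{for all } j<i \text{ such that } \dY{p_j}{p_i} \leq 8r_i/\eps .
\]
Every vertex stores its out-neighbors in increasing order of index.

\paragraph{Answering \ANN{} queries.}
Given a query $q$, the \emph{greedy walk} starts at $p_1$. At a vertex $c$, it inspects the out-neighbors of $c$ in order, and moves to the first one, $p$, that satisfies
\[
    \dY{q}{p} \leq (1-\eps/4)\dY{q}{c}.
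\]
If there is no such neighbor, it returns $c$.

\subsection{Analysis}
\label{sec:analysis}

For an arbitrary point $x \in \R^d$, let
\[
    S(x) = \bigl\{\, p_i \bigm| i \geq 2 \text{ and } \dY{x}{p_i} \leq 12 r_i/\eps \,\bigr\}.
\]
If $x$ is a vertex of $G$, then $S(x)$ contains all its out-neighbors.

\begin{lemma}
    \label{lem:count}
    For all $x \in \R^d$, we have $|S(x)| \leq M$, where $M = (1+48/\eps)^d(1+\log_2\Psi)$.
\end{lemma}
\begin{proof}
    The radii are distances between points of $P$, so they are covered by at most $1+\log_2\Psi$ intervals of the form $[\rho,2\rho)$. The points of $S(x)$ with radius in $[\rho,2\rho)$ lie in $\ball(x,24\rho/\eps)$, and by (C) they are at pairwise distance at least $\rho$. Apply Observation~\ref{obs:volume}.
\end{proof}

Fix a query $q$. A vertex is \emph{good} if it is a $(1+\eps)$-\ANN{} of $q$, and \emph{bad} otherwise. A vertex $p_j$ is a \emph{record} if it is closer to $q$ than each of $p_1,\ldots,p_{j-1}$. In particular, $p_1$ is a record.

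\begin{lemma}
    \label{lem:step}
    If the walk is at a bad record $c$, then it moves to another record, and all the neighbors it inspects from $c$ belong to $S(q)$.
\end{lemma}
\begin{proof}
    Let $L = \dY{q}{c}$, let $B = \ball\bigl(q,(1-\eps/4)L\bigr)$, and let $t$ be a nearest neighbor of $q$ in $P$. As $c$ is bad, $\dY{q}{t} < L/(1+\eps) \leq (1-\eps/2)L$. Hence $\ball(t,\eps L/4) \subseteq B$.

    Let $p_i$ be the first point of the permutation that lies in $B$. Then $p_i$ is a record. It comes after $c$, because $c$ is a record lying outside $B$. Since $P_{i-1}$ avoids $B$, property (A) gives
    \[
        r_i \geq \dist(t,P_{i-1}) > \eps L/4.
    \]
    Thus $\dY{c}{p_i} \leq 2L < 8r_i/\eps$, and $c \to p_i$ is an edge. The walk takes the first out-neighbor of $c$ that lies in $B$, so it moves to $p_i$.

    A neighbor $p_k$ inspected from $c$ has $k \leq i$, so $r_k \geq r_i > \eps L/4$ by (B). Therefore
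    \[
        \dY{q}{p_k} \leq \dY{q}{c} + \dY{c}{p_k} \leq L + 8r_k/\eps < 12 r_k/\eps. \qedhere
    \]
\end{proof}

\begin{theorem}
    \label{thm:main}
    Let $P$ be a set of $n$ points in $\R^d$ with spread $\Psi$, and let $\eps\in(0,1)$. The graph $G$ of Section~\ref{sec:graph} has $O(n/\eps^d)$ edges. For every query $q \in \R^d$, the greedy walk in $G$ returns a $(1+\eps)$-\ANN{} of $q$ in $O(\eps^{-d}\log\Psi)$ time.
\end{theorem}
\begin{proof}
    \emph{Size.} The in-neighbors of $p_i$ lie in $P_i \cap \ball(p_i,8r_i/\eps)$. By (C) and Observation~\ref{obs:volume}, there are at most $(1+16/\eps)^d$ of them.

    \emph{Correctness.} The walk starts at a record. By Lemma~\ref{lem:step}, it keeps moving from record to record until it reaches a good vertex. Later vertices are closer to $q$, so they are good as well.

    \emph{Query time.} The inspected points have strictly increasing indices, since the lists are sorted and all edges point forward. So no point is inspected twice, and by Lemma~\ref{lem:step} there are at most $|S(q)|$ inspections from all the bad vertices together.

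    The walk visits at most four good vertices. Indeed, since $(1-\eps/4)^4 \leq e^{-\eps} < 1/(1+\eps)$, four moves from a good vertex would bring it closer to $q$ than $\dist(q,P)$. (If $\dist(q,P)=0$, the only good vertex is $q$.) From each good vertex $c$ there are at most $|S(c)|$ inspections. By Lemma~\ref{lem:count}, the total is at most $5M = O(\eps^{-d}\log\Psi)$ inspections, each taking constant time.
\end{proof}

\begin{remark}
    Euclidean geometry was used only in Observation~\ref{obs:volume}. Consider a metric space of doubling dimension $\delta$, that is, one in which every ball is covered by $2^\delta$ balls of half its radius. Halving until the radius drops below $\rho/2$ gives the bound $(2+R/\rho)^{O(\delta)}$ in that observation. The same proof then yields $n(2/\eps)^{O(\delta)}$ edges and query time $(2/\eps)^{O(\delta)}\log\Psi$, which is the extension to doubling metrics stated in \cite{HRR25}.
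\end{remark}

\begin{remark}
    Early stopping remains available as an optimization. By the proof of Lemma~\ref{lem:step}, if the walk inspects an edge $c \to p_k$ with $r_k \leq (\eps/4)\dY{q}{c}$, then $c$ is good and may be returned at once.
\end{remark}

\end{document}
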